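# The Navier wall law in randomly rough pipes at arbitrary flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higaki, Lu and Zhuge justified the Navier wall law for steady flow in a three-dimensional pipe with random roughness of size $\varepsilon$. They obtained an error of order $\varepsilon^{3/2}$, assuming small flux and a functional inequality for the law of the wall. We remove the smallness of the flux. We prove Gaussian concentration under finite range of dependence, which answers their question. We also prove the pointwise error bound $\varepsilon^2/\operatorname{dist}(x,\text{wall})$, which gives Poiseuille's law with error $\varepsilon^2$. Large fluxes are handled by a sum-of-squares identity, which shows that Hagen–Poiseuille flow is non-degenerate at every Reynolds number, with no symmetry assumption.

## 1. Introduction

### 1.1. Setting

We use cylindrical coordinates $(r,\theta,z)$, write $x=(x',z)$, and set
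$$D=\{r<1\},\quad \Gamma=\partial D,\quad \delta=1-r,\quad S_t=\{t<z<t+1\},\quad U=1-r^2,\quad \mathbf U=Ue_z .$$
The $L^2(E)$ norm is $\|\cdot\|_E$, and we omit $E$ when it is the whole domain.

Fix a large constant $K$. An open set $\Omega$ is an *admissible pipe* if $D\subset\Omega\subset\{r<1+\varepsilon\}$ and the following holds.

**(H)** For each $y\in\Gamma$, every $f\in L^2(\Omega\cap B_{2\varepsilon}(y))$ of mean zero equals $\operatorname{div}\psi$ for some $\psi\in H^1_0(\Omega\cap B_{K\varepsilon}(y))^3$ with $\|\nabla\psi\|\le K\|f\|$.

On a John domain the divergence equation is solvable in $H^1_0$, with a bound depending only on the John constant [1]. So the pipes of John type in [12] are admissible, as is $D$.

Put $\|f\|_{\rm ul}=\sup_t\|f\|_{\Omega\cap S_t}$. We use three spaces of solenoidal fields, always extended by zero.

- $\mathcal V(\Omega)$ consists of the solenoidal fields in $H^1_0(\Omega)^3$, with norm $\|\nabla\cdot\|$.
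- $\mathcal V_{\rm ul}$ consists of the solenoidal $u$ with $\|\nabla u\|_{\rm ul}<\infty$ and $\chi(z)u\in H^1_0(\Omega)^3$ for all $\chi\in C_c^\infty(\mathbb R)$.
- $\mathcal V^0_{\rm ul}$ is the subspace where the flux $\int_{z=t}u_z$, which does not depend on $t$, is zero.

A *steady flow with flux $\phi$* is a field $u\in\mathcal V_{\rm ul}$ of flux $\phi$ such that
$$\int(\nabla u-u\otimes u):\nabla\varphi=0\quad\text{for all }\varphi\in\mathcal V(\Omega)\text{ of bounded support}.$$
Its pressure is denoted by $p$. Throughout, $R=2\phi/\pi$, so that $R\mathbf U$ is the Hagen–Poiseuille flow of flux $\phi$.

For a random admissible pipe and an open set $O$, let $\mathcal F(O)$ be generated by the events $\{E\subset\Omega\}$ with $E\subset O$ compact. The pipe is *stationary* if its law is invariant under translations along the axis and rotations about it.

Let $\operatorname{osc}_yX(\Omega)$ be the oscillation of a random variable $X$ over the pipes in the sample space that agree with $\Omega$ outside $B_{K\varepsilon}(y)$. Put $\mathcal D(X)=\varepsilon^{-2}\,\mathbb E\int_\Gamma(\operatorname{osc}_yX)^2dy$. We consider three hypotheses.

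- **(FRD)** $\mathcal F(O)$ and $\mathcal F(O')$ are independent whenever $\operatorname{dist}(O,O')\ge K\varepsilon$.
- **(LSI)** $\mathbb E[X^2\log X^2]-\mathbb EX^2\log\mathbb EX^2\le K\mathcal D(X)$ for bounded $X$.
- **(SG)** $\operatorname{Var}X\le K\mathcal D(X)$ for bounded $X$.

The last two are the hypotheses of [12], with a ball in place of a cube. We measure random variables by
$$\|X\|_{\psi_s}=\sup_{q\ge2}q^{-1/s}(\mathbb E|X|^q)^{1/q}.$$
Up to constants, $\|X\|_{\psi_s}\le 1$ means $\mathbb E\exp(c|X|^s)\le2$.

### 1.2. Previous results

The Navier wall law was justified by Jäger and Mikelić [15] for periodic walls, and by Basson and Gérard-Varet [4] for random walls. For planar channels with finite range of dependence, Gérard-Varet [9] obtained the rate $\varepsilon^{3/2}|\log\varepsilon|^{1/2}$ in mean square.

The best result I know for pipes is due to Higaki, Lu and Zhuge [12, Theorems A–C]. For **small** $|\phi|$ they construct a slip flow $u^N$ such that
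$$\mathcal E_t:=\|u-u^N\|_{D\cap S_t}+\|\delta\nabla(u-u^N)\|_{D\cap S_t}$$
satisfies $\|\mathcal E_t\|_{\psi_s}\le C|\phi|\varepsilon^{3/2}$. Here $s=1$ under (SG) and $s=2$ under (LSI). They obtain the same rate for the pressure drop. They remark that the linear boundary layer has interior fluctuations of order $\varepsilon^2$, and they ask whether the stochastic integrability can be improved under finite range of dependence. The recent wall law for wedges [17] also assumes small flux.

At arbitrary flux, invertibility of the steady operator linearized at Poiseuille flow is known in two cases. Wang and Xie [20] treat axisymmetric fields in a pipe; see also the axisymmetric rigidity theorem [18]. Galdi, Gazzola, Korobkov, Ren and Sperone [8] treat planar channels, building on work of McLeod [11]. Without symmetry, Chen, Wei and Zhang [6] prove linear stability of pipe flow in a high Reynolds number regime.

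### 1.3. New results

Define the linearized form
$$a_R(w,\varphi)=\int(\nabla w-R\,\mathbf U\otimes w-R\,w\otimes\mathbf U):\nabla\varphi .$$
Fix **any** $\phi_0>0$ and let $|\phi|\le\phi_0$. All constants depend only on $K$ and $\phi_0$, and we assume $\varepsilon\le\varepsilon_0(K,\phi_0)$.

**Theorem 1 (non-degeneracy).** For every open set with $D\subset\Omega\subset\{r<1+\varepsilon\}$, the form $a_R$ defines an isomorphism $\mathcal V(\Omega)\to\mathcal V(\Omega)^*$, and
$$\|\nabla w\|\le C\sup\{a_R(w,\varphi):\varphi\in\mathcal V(\Omega),\ \|\nabla\varphi\|\le1\}.\tag{1.1}$$

**Theorem 2 (existence).** There is $\rho_0>0$ such that every admissible pipe carries exactly one steady flow $u$ with flux $\phi$ and $\|\nabla(u-R\mathbf U)\|_{\rm ul}\le\rho_0$. It satisfies
$$\|u-R\mathbf U\|_{\rm ul}+\varepsilon^{1/2}\|\nabla(u-R\mathbf U)\|_{\rm ul}\le C|\phi|\varepsilon .$$

**Theorem 3 (wall law).** Let $\Omega$ be a stationary admissible pipe. Assume (FRD) or (LSI) and put $s=2$, or assume (SG) and put $s=1$. There are numbers $\alpha,\gamma$, depending only on the law of $\Omega$ and with $|\alpha|+|\gamma|\le C$, such that the exact Navier–Stokes solution
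$$u^N=R\big(\mathbf U+\varepsilon\alpha(2r^2-1)e_z+\varepsilon\gamma re_\theta\big),\qquad p^N=-4R(1-2\varepsilon\alpha)z+\tfrac12(R\varepsilon\gamma r)^2$$
approximates the flow of Theorem 2 as follows.

**(a)** For all $x\in D$ and $j\ge0$,
$$\|\nabla^j(u-u^N)(x)\|_{\psi_s}\le \frac{C_j|\phi|\varepsilon^2}{\delta(x)^{1+j}},\qquad \|\nabla(p-p^N)(x)\|_{\psi_s}\le \frac{C|\phi|\varepsilon^2}{\delta(x)^{3}}.$$

**(b)** For all $t$, $\|\mathcal E_t\|_{\psi_s}\le C|\phi|\varepsilon^{3/2}$. If $s=2$, then also
$$\mathbb P\big[\mathcal E_t>|\phi|(C\varepsilon^{3/2}+\lambda\varepsilon^2)\big]\le e^{-c\lambda^2}\qquad(\lambda\ge0).$$

**(c)** For all $L>0$,
$$\Big\|p(0)-p(Le_z)-\frac{8\phi L}{\pi}(1-2\varepsilon\alpha)\Big\|_{\psi_s}\le C|\phi|L\varepsilon^2 .$$

For small flux, $u$ is the solution studied in [12]. Theorem 3 improves that work in four ways.

1. The flux is arbitrary.
2. Gaussian integrability holds under (FRD).
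3. The interior error and the error in Poiseuille's law drop from $\varepsilon^{3/2}$ to $\varepsilon^2$.
4. For $s=2$ and $\lambda\ge C$, the probability that $\mathcal E_t>\lambda|\phi|\varepsilon^{3/2}$ is at most $e^{-c\lambda^2/\varepsilon}$, in place of $Ce^{-c\lambda^2}$.

On $\Gamma$, the flow $u^N$ obeys the Navier law
$$u^N=-\frac{\varepsilon\,\partial_ru^N_z}{2(1-2\varepsilon\alpha)}(\alpha e_z+\gamma e_\theta).$$
The swirl $\gamma$ does not appear in [12]. It vanishes if the law is invariant under $\theta\mapsto-\theta$. We keep it because rigid rotations respect the symmetries assumed in stationarity.

Uniqueness at large flux is only local. We do not quantify $\varepsilon_0$ in terms of $\phi_0$, and we do not prove lower bounds.

We use the following standard facts from [7] without comment: Bogovskiĭ's theorem on bounded convex domains, local regularity for the Stokes system up to a smooth no-slip boundary, and interior regularity of steady Navier–Stokes flows.

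## 2. Proof of Theorem 1

### 2.1. There are no steady neutral modes

We use helical variables, as in [5], and divide the stream function by $U$, as McLeod did in the plane [11, 8]. The new point is that the two coupled equations combine into the identity (2.5).

**Proposition 4.** Let $R\in\mathbb R$ and $k\in\mathbb R\setminus\{0\}$. Let $w,q$ be smooth on $\overline D$ and depend on $z$ through a factor $e^{ikz}$. If
$$\Delta w-R(U\partial_zw-2rw_re_z)=\nabla q,\qquad\operatorname{div}w=0,\qquad w|_\Gamma=0,$$
then $w=0$.

*Proof.* Expanding in $\theta$, we may assume that $q$ and the cylindrical components of $w$ are functions of $r$ times $e^{i(n\theta+kz)}$, with $n\in\mathbb Z$. We suppress this factor. Put
$$\mathbf a=ne_\theta+kre_z,\quad \mathbf b=ne_z-kre_\theta,\quad m=n^2+k^2r^2,\quad M=n^2+k^2=m+k^2U .$$
The vectors $e_r,\mathbf a,\mathbf b$ are orthogonal, $|\mathbf a|^2=|\mathbf b|^2=m$, and $\nabla q=q'e_r+\frac irq\,\mathbf a$. Define
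$$[\Psi,h]=-\frac{i\Psi}re_r+\frac{\Psi'}m\mathbf a+\frac hm\mathbf b,\qquad \mathcal L\Psi=\frac mr\Big(\frac{r\Psi'}m\Big)'-\frac m{r^2}\Psi .$$
Since $\operatorname{div}w=0$, we have $w=[\Psi,h]$ with $\Psi=irw_r$ and $h=\mathbf b\cdot w$. The boundary condition reads $\Psi(1)=\Psi'(1)=h(1)=0$.

A direct computation using $(r^2/m)'=2n^2r/m^2$ gives
$$\operatorname{curl}[\Psi,h]=[-h,\zeta],\qquad \zeta:=\mathcal L\Psi-\frac{2nk}mh .$$
Applying this twice, $\Delta w=[\zeta,\ \mathcal Lh+2nk\zeta/m]$. Now set
$$\sigma=\frac\Psi U,\qquad g=h+\frac{2n}k\sigma,\qquad Z=\mathcal L\sigma,\qquad \tau=\frac{2nk}mg .$$
Then $\sigma$ and $g$ are smooth on $[0,1]$ and vanish at $r=1$. Because $e_z=(kr\mathbf a+n\mathbf b)/m$,
$$U\partial_zw-2rw_re_z=ik\Big(Uw+\frac2k\Psi e_z\Big)=ik\big(U^2[\sigma,0]+U[0,g]\big).$$
The equation therefore becomes
$$[\zeta,\ \mathcal Lh+2nk\zeta/m]-ikR\big(U^2[\sigma,0]+U[0,g]\big)=\nabla q.\tag{2.1}$$
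Also $\mathcal L(U\sigma)=UZ-4r\sigma'-4n^2\sigma/m$, so
$$\zeta=UZ-4r\sigma'-\tau,\qquad \zeta(1)=-4\sigma'(1).\tag{2.2}$$

Write $\langle f_1,f_2\rangle=\operatorname{Re}\int_0^1f_1\bar f_2\,\frac{r\,dr}m$. Since $w$ is smooth on the axis, $\sigma,g,\zeta$ are $O(r)$ if $n\ne0$ and $O(r^2)$ if $n=0$. By (2.2), the same holds for $Z$. Hence all integrals below converge, and there are no boundary terms at $r=0$.

*First identity.* Multiply (2.1) by $\overline{[\sigma,0]}$, integrate against $r\,dr$, and take the real part. The pressure contributes $i\int_0^1(q\bar\sigma)'dr=0$, and the term containing $R$ is purely imaginary. Thus $\langle\zeta',\sigma'\rangle+\langle m\zeta/r^2,\sigma\rangle=0$. Integrating by parts,
$$\langle\zeta,Z\rangle+\frac4M|\sigma'(1)|^2=0 .$$
With $y=r\sigma'/m$ we have
$$\langle r\sigma',Z\rangle=\operatorname{Re}\int_0^1(my\bar y'-\sigma'\bar\sigma)\,dr=\frac{|\sigma'(1)|^2}{2M}-k^2\langle r\sigma'/m,r\sigma'\rangle .$$
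Substituting (2.2), we obtain
$$\langle UZ,Z\rangle+4k^2\langle r\sigma'/m,r\sigma'\rangle-\langle Z,\tau\rangle+\frac2M|\sigma'(1)|^2=0.\tag{2.3}$$

*Second identity.* The $\mathbf b$-component of (2.1) is
$$\mathcal Lg-\frac{2n}kZ+\frac{2nk}m\zeta=ikRUg .$$
Pair it with $-k^2g$. The right side drops out, and (2.2) gives
$$-k^2\langle \mathcal Lg,g\rangle+\langle(m-k^2U)Z,\tau\rangle+4k^2\langle r\sigma',\tau\rangle+k^2\langle\tau,\tau\rangle=0.\tag{2.4}$$

Add $M$ times (2.3) to (2.4). Since $M=m+k^2U$, the mixed terms in $Z$ and $\tau$ add up to $-2k^2\langle UZ,\tau\rangle$, and $k^2=k^4U/M+k^2m/M$. The sum is therefore
$$\begin{aligned}0=2|\sigma'(1)|^2+\int_0^1\Big(&k^2|g'|^2+\frac{k^2m}{r^2}|g|^2+\frac UM|MZ-k^2\tau|^2\\&+\frac{k^2}{Mm}|2Mr\sigma'+m\tau|^2\Big)\frac{r\,dr}m .\end{aligned}\tag{2.5}$$
Hence $g=0$, so $\tau=0$, and then $\sigma'=0$. As $\sigma(1)=0$, we get $w=0$. ∎

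### 2.2. The straight pipe

From now on, a prime on a vector denotes its transversal part. Let $\Sigma$ be the unit disc, and put
$$X_k=\Big\{h\in H^1_0(\Sigma;\mathbb C^3):\ \operatorname{div}h'+ikh_z=0,\ \int_\Sigma h_z=0\Big\},\qquad \|h\|_k^2=\|\nabla h\|^2+k^2\|h\|^2,$$
$$a_{R,k}(h,\varphi)=(h,\varphi)_k+R\int_\Sigma(ikUh-2rh_re_z)\cdot\bar\varphi .$$
Let $\mathcal B$ be the Bogovskiĭ operator of $\Sigma$. The map $E_k\varphi=(\varphi'-ik\mathcal B\varphi_z,\varphi_z)$ is an isomorphism $X_0\to X_k$ that depends continuously on $k$.

We claim that $\|h\|_k\le C\|a_{R,k}(h,\cdot)\|_{X_k^*}$, uniformly in $k\in\mathbb R$ and in bounded $R$. Otherwise there are $R_j,k_j,h_j$ with $\|h_j\|_{k_j}=1$ and dual norms tending to zero. Since
$$\operatorname{Re}a_{R,k}(h,h)\ge\|h\|_k^2-|R|\,\|h\|^2,$$
the norms $\|h_j\|$ stay away from zero. In particular $k_j$ is bounded.

Along a subsequence, $R_j\to R$, $k_j\to k$, and $h_j\rightharpoonup h\in X_k\setminus\{0\}$. Testing with $E_{k_j}\varphi$ shows that $a_{R,k}(h,\cdot)=0$ on $X_k$.

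- If $k=0$, testing with $(h',0)$ and then with $h$ gives $h=0$.
- If $k\neq0$, define the pressure by the axial equation. Testing with $(\varphi',ik^{-1}\operatorname{div}\varphi')$ gives the transversal equations. So $he^{ikz}$ solves the system of Proposition 4. It is smooth by Stokes regularity, and hence $h=0$.

This contradiction proves the claim.

Given $w\in\mathcal V(D)$, choose $f\in\mathcal V(D)$ with $a_R(w,\varphi)=\int\nabla f:\nabla\varphi$ for all $\varphi\in\mathcal V(D)$. Test with fields whose Fourier transform in $z$ is $\chi(k)E_k\varphi_0$, where $\chi\in C_c^\infty(\mathbb R)$ and $\varphi_0$ lies in a countable dense subset of $X_0$. For almost every $k$ we get $a_{R,k}(\hat w(k),\cdot)=(\hat f(k),\cdot)_k$ on $X_k$. The claim and Plancherel's theorem give (1.1) for $\Omega=D$.

### 2.3. The rough pipe

Put $\lambda=1+\varepsilon$ and $J\varphi(x',z)=(\lambda^{-1}\varphi',\varphi_z)(\lambda x',z)$. Then $J:\mathcal V(\Omega)\to\mathcal V(D)$ has norm at most $1$, and $\|J\varphi-\varphi\|\le C\varepsilon\|\nabla\varphi\|$.

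For $f\in L^2$, let $N_D\le N_\Omega\le C\|f\|$ be the norms of $\varphi\mapsto\int f\cdot\varphi$ on the two spaces. Using $J$, we find $N_\Omega\le N_D+C\varepsilon\|f\|$. On the orthogonal complement $\mathcal V(D)^\perp\subset\mathcal V(\Omega)$, the functional thus has norm $(N_\Omega^2-N_D^2)^{1/2}\le C\varepsilon^{1/2}\|f\|$. Taking $f=w_1$ gives
$$\|w_1\|\le C\varepsilon^{1/2}\|\nabla w_1\|\qquad\text{for }w_1\in\mathcal V(D)^\perp .$$

Write $w=w_0+w_1$ with $w_0\in\mathcal V(D)$ and $w_1\in\mathcal V(D)^\perp$. By §2.2 there is $\varphi_0\in\mathcal V(D)$ with $\|\nabla\varphi_0\|=\|\nabla w_0\|$ and $a_R(w_0,\varphi_0)\ge c\|\nabla w_0\|^2$.

The convective part of $a_R(w,\varphi)$ is bounded by $C\|w\|\|\nabla\varphi\|$. After integration by parts, it is also bounded by $C\|\nabla w\|\|\varphi\|$. Hence
$$a_R(w,\varphi_0+w_1)\ge c\|\nabla w_0\|^2+\|\nabla w_1\|^2-C\varepsilon^{1/2}\|\nabla w\|^2 .$$
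This proves (1.1) for small $\varepsilon$. Surjectivity follows by the method of continuity, starting from $R=0$. ∎

## 3. Deterministic linear estimates

Let $\Omega$ be admissible, and let $y$ always denote a point of $\Gamma$. Fields vanishing for $r\ge1+\varepsilon$ satisfy the scale-invariant Poincaré and Sobolev inequalities on slabs and on balls $B_\ell(y)$ with $\ell\ge2\varepsilon$. For $\ell\geq\varepsilon$, integration along radial rays gives the Poincaré inequality on $\{r>1-\ell\}$ with constant $C\ell$, and the trace bound
$$\|\varphi\|_{\Gamma\cap B_\ell(y)}\le\varepsilon^{1/2}\|\nabla\varphi\|_{\{r>1\}\cap B_{2\ell}(y)}.\tag{3.1}$$

**Lemma 5.** Let $\varepsilon\le\ell\le3$. Every $f\in L^2(\Omega\cap B_\ell(y))$ of mean zero equals $\operatorname{div}\psi$ for some $\psi\in H^1_0(\Omega\cap B_{C\ell}(y))^3$ with $\|\nabla\psi\|\le C\|f\|$.

*Proof.* Partition $(\Omega\setminus D)\cap B_\ell(y)$ into sets $E_i\subset B_{2\varepsilon}(y_i)$, with $\varepsilon$-separated points $y_i\in\Gamma$. Apply (H) to $f1_{E_i}-c_i1_{D\cap B_\varepsilon(y_i)}$, where $c_i$ makes the mean zero. The supports have bounded overlap. The remainder has mean zero and norm at most $C\|f\|$. It lives in $D\cap B_{4\ell}(y)$, a convex set of bounded eccentricity, where Bogovskiĭ's theorem applies. ∎

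### 3.1. Exponential localization

We treat two problems at once.

**(P) The pipe.** Here $G=\Omega$, $\ell=1$, $H=\mathcal V(\Omega)$, $H_{\rm ul}=\mathcal V^0_{\rm ul}$ and $a=a_R$. The weights are $\omega=e^{-\kappa|z-t|}$, $t\in\mathbb R$.

**(L) The wall layer.** Here $2\varepsilon\le\ell\le\frac12$ and $G=\Omega_\ell:=\Omega\cap\{r>1-\ell\}$. The space $H$ consists of the restrictions to $G$ of fields in $H^1_0(\Omega)^3$ that are solenoidal in $G$, and $H_{\rm ul}$ is its uniformly local version. The form is $a(w,\varphi)=\int_G\nabla w:\nabla\varphi$, and the weights are $\omega=e^{-\kappa|x-y|/\ell}$. Fluid may cross the inner boundary $r=1-\ell$ freely.

Let $\varphi\in H_{\rm ul}$ and let $\chi$ be Lipschitz, depending only on $z$ in case (P). There is a solenoidal correction
$$\varphi_\chi=\chi\varphi-\sum_i\psi_i,\qquad\|\nabla\psi_i\|\le C\|\varphi\cdot\nabla\chi\|_{Q_i}.\tag{3.2}$$
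Here the cells $Q_i$ partition $G$, each $\psi_i\in H_0^1(\Omega)^3$ is supported within distance $C\ell$ of $Q_i$, and the supports have bounded overlap.

In case (P), take $Q_i=\Omega\cap S_i$ and apply Lemma 5. The mean of $\varphi\cdot\nabla\chi$ on $Q_i$ vanishes because the flux does. In case (L), take $Q_i\subset B_{2\ell}(y_i)$ with $\ell$-separated $y_i$. Before applying Lemma 5, cancel the mean by a constant on $B_{2\ell}(y_i)\cap\{r<1-\ell\}$, which lies outside $G$.

By (3.2), fields of bounded support are dense in $H$. It also lets us extend weak formulations to pairings of an exponentially decaying field with a uniformly locally bounded one.

**Lemma 6.** There is $\kappa>0$ such that the following holds in both cases. For $\|F\|_{\rm ul}<\infty$ there is a unique $w\in H_{\rm ul}$ with $a(w,\varphi)=\int_GF:\nabla\varphi$ for all $\varphi\in H$ of bounded support. For every weight,
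$$\|\omega\nabla w\|_G\le C\|\omega F\|_G .$$

*Proof.* We use the Combes–Thomas argument. Let $w$ be a solution and let $\varphi\in H$ have bounded support. For $\kappa\le1$, the weight is comparable to a constant on sets of diameter $C\ell$, and $|\nabla\omega|\le\kappa\omega/\ell$. By (3.2) and Poincaré's inequality, $w_\omega\in H$ and
$$\|\nabla w_\omega-\omega\nabla w\|\le C\kappa\|\omega\nabla w\|,\qquad\|\omega^{-1}\nabla\varphi_\omega-\nabla\varphi\|\le C\kappa\|\nabla\varphi\| .$$
In case (P), the same bounds hold with the gradients on the left removed. Therefore
$$a(w_\omega,\varphi)\le a(w,\varphi_\omega)+C\kappa\|\omega\nabla w\|\|\nabla\varphi\|\le C\big(\|\omega F\|+\kappa\|\omega\nabla w\|\big)\|\nabla\varphi\| .$$
Apply (1.1) in case (P), or coercivity in case (L), and take $\kappa$ small. This gives the estimate and uniqueness. For existence, solve in $H$ with data $F1_{|z|<N}$, and use the estimate to let $N\to\infty$. ∎

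### 3.2. A Morrey estimate

The next proof uses the compactness method of [3]. For related large-scale estimates over John boundaries, see [13].

**Lemma 7.** Consider (P) with $R=0$. If $\|F\|_{B_\ell(y)}\le M\ell$ for all $y\in\Gamma$ and $\ell\ge\varepsilon$, then $\|\nabla w\|_{B_\ell(y)}\le CM\ell$ for the same $y$ and $\ell$.

*Proof.* We claim that there are $\vartheta,\mu\in(0,1)$ such that, for $\varepsilon/\mu\le\ell\le\mu$,
$$\|\nabla w\|_{B_{\vartheta\ell}(y)}\le\frac\vartheta2\|\nabla w\|_{B_\ell(y)}+\mu^{-1}\|F\|_{B_\ell(y)}.\tag{3.3}$$
Fix $\vartheta$, and suppose that (3.3) fails for $\mu=1/j$, for every $j$. Rotate and rescale the counterexamples to $B_1$, and normalize them. Then
$$\|\nabla w_j\|_{B_1}=1,\qquad\|F_j\|_{B_1}\to0,\qquad\|\nabla w_j\|_{B_\vartheta}>\vartheta/2 .$$
The rescaled domains lie between cylinders that converge to the same half-space. A subsequence of $w_j$ converges weakly in $H^1(B_1)$ and strongly in $L^2(B_1)$. The limit $w_\infty$ vanishes on one half of $B_1$ and solves the Stokes system on the other. Hence $|w_\infty(x)|\le C|x|$ in $B_{1/2}$.

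Let $e(\rho)=\limsup_j\|\nabla w_j\|_{B_\rho}$. For small $\rho$, take a cutoff $\chi$ between $B_\rho$ and $B_{2\rho}$. Test the equation with $\chi w_j-\psi_j$, where $\operatorname{div}\psi_j=w_j\cdot\nabla\chi$ is solved by Lemma 5. This gives
$$e(\rho)^2\le C\rho^{-1}\|w_\infty\|_{B_{2\rho}}\,e(C\rho)\le C\rho^{3/2}e(C\rho).$$
Since $e\le1$, we first get $e(\rho)\le C\rho^{3/4}$, and then $e(\rho)\le C\rho^{9/8}$. The constants do not depend on $\vartheta$. For small $\vartheta$ this contradicts $e(\vartheta)\ge\vartheta/2$, and (3.3) follows.

Put $E(\ell)=\ell^{-1}\|\nabla w\|_{B_\ell(y)}$. Lemma 6 gives $E(\ell)\le CM$ for $\ell\ge\vartheta\mu$. By (3.3), $E(\vartheta\ell)\le\frac12E(\ell)+CM$. Iterate down to $\ell\approx\varepsilon$. ∎

### 3.3. Stokes flows in the straight pipe

Let $v$ solve the homogeneous Stokes system in $D$, with $\sup_t\|v\|_{H^1(D\cap S_t)}<\infty$. Put $\Phi_v(t)=\int_{D\cap\{z=t\}}v_z$ and
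$$\xi(v)=(v|_\Gamma,\Phi_v)\in\mathbb H:=L^2(\Gamma,e^{-\kappa|z|})^3\times L^2(\mathbb R,e^{-\kappa|t|}).$$

**Lemma 8.** For $x\in D\cap S_0$ and $j\ge0$,
$$\|v\|_{D\cap S_0}+\|\delta\nabla v\|_{D\cap S_0}+\delta(x)^{1+j}|\nabla^jv(x)|\le C_j\|\xi(v)\|_{\mathbb H}.$$

*Proof.* Let $f\in L^2(D)^3$ vanish for $|z|\ge2$. Solve $-\Delta\varphi+\nabla q=f$ with $\varphi\in\mathcal V(D)$, and put $\bar q(z)=\frac2\pi\int_\Sigma Uq\,dx'$.

Solving a Dirichlet problem on each cross-section and using Hardy's inequality, we can write $f=-\operatorname{div}F$, with $\|F\|\le C\|\delta f\|$ and $F=0$ for $|z|\ge2$. Lemma 6 and local Stokes regularity give, for $i\in\mathbb Z$,
$$\|\nabla\varphi\|_{D\cap S_i}+\|q-\bar q\|_{D\cap S_i}\le Ce^{-\kappa|i|}\|\delta f\|,$$
$$\|\nabla^2\varphi\|_{D\cap S_i}+\|\nabla q\|_{D\cap S_i}\le Ce^{-\kappa|i|}\|f\| .$$
Integrate the axial equation against $U$ over a cross-section. Since $\int_\Sigma\varphi_z=0$ and $\operatorname{div}\varphi=0$,
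$$\frac\pi2\partial_z\bar q=\int_\Sigma(Uf_z+\nabla U\cdot\partial_z\varphi)\,dx'.$$
Put $g=(q-\bar q)e_r-\partial_r\varphi$ on $\Gamma$. The multiplicative trace inequality and the last three displays give
$$\|g\|_{\Gamma\cap S_i}+\|\partial_z\bar q\|_{(i,i+1)}\le Ce^{-\kappa|i|}\|\delta f\|^{1/2}\|f\|^{1/2}.$$
Since $\int\nabla\varphi:\nabla v=0$, integration by parts yields
$$\Big|\int_Df\cdot v\Big|=\Big|\int_\Gamma g\cdot v+\int_{\mathbb R}\Phi_v\,\partial_z\bar q\Big|\le C\|\delta f\|^{1/2}\|f\|^{1/2}\|\xi(v)\|_{\mathbb H}.\tag{3.4}$$
This bounds $\|v\|_{D\cap\{|z|<2\}}$.

The field $v$ is biharmonic. So $v=\varrho_d*v$ at points with $\delta>d/2$, where $\varrho_d=d^{-3}\varrho(\cdot/d)$ and $\varrho\in C_c^\infty(B_{1/2})$ is radial with $\int\varrho=1$ and $\int|x|^2\varrho=0$. Taking derivatives of $\varrho_{\delta(x)}(x-\cdot)$ as $f$ in (3.4) gives the pointwise bounds. The same formula gives $\delta^2|\nabla v(x)|^2\le C\delta^{-3}\|v\|^2_{B_{\delta/2}(x)}$, and integration in $x$ bounds $\|\delta\nabla v\|_{D\cap S_0}$. ∎

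## 4. The Stokes flow, and proof of Theorem 2

Fix a smooth cutoff $\eta(r)$ with $\eta=0$ for $r\le1-\varepsilon$, $\eta=1$ for $r\ge1$, and $|\nabla\eta|\le C/\varepsilon$. Choose $c_\varepsilon=1+O(\varepsilon^2)$ so that $c_\varepsilon(1-\eta)\mathbf U$ has flux $\pi/2$.

Let $w_*$ solve (P) with $R=0$ and $F=c_\varepsilon\nabla(\eta\mathbf U)$. Then
$$V=c_\varepsilon(1-\eta)\mathbf U+w_*$$
is the unique Stokes flow in $\mathcal V_{\rm ul}$ with flux $\pi/2$.

In $\Omega$, the datum $F$ is bounded and vanishes outside the shell $\mathcal T=\{|r-1|<\varepsilon\}$. So Lemma 7 applies with $M=C\varepsilon^{1/2}$, and gives
$$\|\nabla V\|_{B_\ell(y)}\le C\ell^{3/2}\quad(\ell\ge\varepsilon),\qquad \|\nabla(V-\mathbf U)\|_{\rm ul}+\|V-\mathbf U\|_{L^4(\Omega\cap S_t)}\le C\varepsilon^{1/2}.\tag{4.1}$$

Cover $\mathcal T$ by balls of radius $2\varepsilon$ centred on $\Gamma$. A slab meets $O(\varepsilon^{-2})$ of them, and a cross-section meets $O(\varepsilon^{-1})$. The Poincaré, Sobolev and trace inequalities on these balls give
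$$\|V\|_{\mathcal T\cap S_t}+\varepsilon\|\nabla V\|_{\mathcal T\cap S_t}\le C\varepsilon^{3/2},\qquad\|V\|_{L^4(\mathcal T\cap S_t)}\le C\varepsilon^{5/4},\tag{4.2}$$
$$\|V\|_{\Gamma\cap B_\ell(y)}\le C\varepsilon\ell\quad(\ell\ge\varepsilon),\qquad\Big|\Phi_V(t)-\frac\pi2\Big|\le\int_{\{z=t,\ r>1\}}|V|\le C\varepsilon^2.\tag{4.3}$$
The interior estimate, with (4.1) at scale $2\delta$, gives the first bound below. The second follows from Lemma 8 applied to $V-\mathbf U$, together with (4.2) and (4.3):
$$|V|\le C\delta\ \text{ where }\delta\ge\varepsilon,\qquad\|V-\mathbf U\|_{\rm ul}\le C\varepsilon.\tag{4.4}$$

*Proof of Theorem 2.* For any field $P=(b_0+b_1r^2)e_z+b_2re_\theta$, the term $P\cdot\nabla P$ is a gradient. Hence $u=RV+w$ is a steady flow with flux $\phi$ exactly when $w$ solves (P) with
$$\begin{gathered}F=R^2(V\otimes V-P\otimes P)+\mathcal N(w),\\ \mathcal N(w)=R(V-\mathbf U)\otimes w+Rw\otimes(V-\mathbf U)+w\otimes w.\end{gathered}\tag{4.5}$$
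Take $P=\mathbf U$. By (4.1) and (4.4), $\|V\otimes V-\mathbf U\otimes\mathbf U\|_{\rm ul}\le C\varepsilon$.

On the ball $\|\nabla w\|_{\rm ul}\le2\rho_0$, the map $\mathcal N$ is Lipschitz into $L^2_{\rm ul}$ with constant $C(\varepsilon^{1/2}+\rho_0)$. For small $\rho_0$ and $\varepsilon$, Lemma 6 and the contraction principle give a unique solution in this ball, and
$$\|\nabla w\|_{\rm ul}\le CR^2\varepsilon.\tag{4.6}$$
Together with (4.1) and (4.4), this proves the theorem. ∎

## 5. Fluctuations at the wall

Now let $\Omega$ be random and stationary.

We first comment on measurability. There is a countable family of test functions whose members supported in any given open set are dense in its $H^1_0$. Hence the orthogonal projection onto $H^1_0(\Omega\cap O)^3$ is strongly $\mathcal F(O)$-measurable. By alternating projections, so is the projection onto its solenoidal part. The same holds after restriction to a layer. All solutions below are built from these projections by convergent iterations, so they are measurable.

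### 5.1. The mean flow

The mean $\bar V=\mathbb EV$ is a Stokes flow in $D$. By stationarity and uniqueness, its cylindrical components depend only on $r$. Incompressibility gives $\bar V_r=0$. The pressure gradient $\Delta\bar V$ then has no radial component, and its components depend only on $r$. It is therefore a constant multiple of $e_z$. Thus
$$\bar V=(b_0+b_1r^2)e_z+b_2re_\theta,$$
and we extend $\bar V$ to $\mathbb R^3$ by this formula.

Define $\alpha,\gamma$ by $\bar V|_\Gamma=\varepsilon(\alpha e_z+\gamma e_\theta)$. By (4.3), $|\alpha|+|\gamma|\le C$, and comparison of fluxes gives
$$R\bar V=u^N+R\,O(\varepsilon^2)\,\mathbf U.\tag{5.1}$$
Put $v=V-\bar V$, so that $|\Phi_v|\le C\varepsilon^2$.

Let $A$ be the least number in $[1,\infty)$ such that
$$\Big\|\int_\Gamma g\cdot v\Big\|_{\psi_s}\le A\varepsilon^2\|g\|\quad\text{for all deterministic }g\in L^2(\Gamma\cap S_0)^3.$$
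It exists by (4.3). Summing over slabs and using stationarity, we get
$$\|\langle h,\xi(v)\rangle_{\mathbb H}\|_{\psi_s}\le CA\varepsilon^2\|h\|_{\mathbb H}\qquad(h\in\mathbb H).\tag{5.2}$$
By Lemma 8 and the Riesz theorem, each component of $\nabla^jv(x)$, for $x\in D\cap S_0$, equals $\langle h,\xi(v)\rangle_{\mathbb H}$ for a deterministic $h$ of norm at most $C_j\delta^{-1-j}$. Hence
$$\|\nabla^jv(x)\|_{\psi_s}\le C_jA\varepsilon^2\delta(x)^{-1-j}\qquad(x\in D).\tag{5.3}$$

**Proposition 9.** Under the hypotheses of Theorem 3, $A\le C$.

### 5.2. Proof under (FRD)

We approximate $V|_\Gamma$ by local quantities at every scale, in the spirit of [2, 10]. The approximation error is controlled by $A$ itself, times a small factor.

**Lemma 10.** Let $2\varepsilon\le\ell\le\frac12$ and $N=C_1\log(\ell/\varepsilon)$, with $C_1$ a large constant. For each $y\in\Gamma$ there is an $\mathcal F(B_{N\ell}(y))$-measurable field $Y$ with
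$$\big\|\,\|V-Y\|_{\Gamma\cap B_\ell(y)}\big\|_{\psi_2}\le CA\varepsilon^2(\varepsilon/\ell)^{1/2}.$$

*Proof.* We work in case (L). Put
$$W=V-(1-\eta)\bar V=v+\eta\bar V\in H_{\rm ul},$$
so that $W=V$ on $\Gamma$. The datum $F_0=1_{\mathcal T}\nabla(\eta\bar V)$ is deterministic and bounded by $C$. Let $W_\ell$ solve (L) with this datum.

*Step 1: comparison of $W$ with $W_\ell$.* Let $\varphi\in H$ have bounded support. Extend it to a field in $H^1_0(\Omega)^3$ of bounded support. Its divergence has mean zero and lives in a bounded piece of $\{r<1-\ell\}$. By Bogovskiĭ's theorem, we may therefore choose the extension solenoidal. Then $\int_\Omega\nabla v:\nabla\varphi=0$.

Let $q$ be the Stokes pressure of $v$ in $D$. Integrating by parts in $\{r<1-\ell\}$,
$$a(W-W_\ell,\varphi)=\int_{\Omega_\ell}\nabla v:\nabla\varphi=\int_{r=1-\ell}(qe_r-\partial_rv)\cdot\varphi .$$
Let a tilde denote the extension from $\{r=1-\ell\}$ that is constant along radial rays. Since $\operatorname{div}\varphi=0$, the right side equals
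$$\int_{\Omega_\ell}\Big(-\nabla\tilde q\cdot\varphi+\frac{1-\ell}r\,\widetilde{\partial_rv}\cdot\partial_r\varphi\Big)=\int_{\Omega_\ell}f\cdot\partial_r\varphi,$$
where, integrating along rays,
$$f=\frac1r\int_{1-\ell}^r\nabla\tilde q\;\rho\,d\rho+\frac{1-\ell}r\,\widetilde{\partial_rv}.$$
Since $\nabla q=\Delta v$, (5.3) gives $\|f(x)\|_{\psi_2}\le CA\varepsilon^2\ell^{-2}$ for $1-\ell<r<1+\varepsilon$. Also $\int\omega^2\le C\ell^3$. Lemma 6 and Minkowski's inequality yield
$$\big\|\,\|\nabla(W-W_\ell)\|_{\Omega_\ell\cap B_{2\ell}(y)}\big\|_{\psi_2}\le CA\varepsilon^2\ell^{-1/2}.\tag{5.4}$$

*Step 2: localization of $W_\ell$.* Let $W^*\in H$ solve (L) with datum $F^*=F_01_{B_{N\ell/3}(y)}$. Apply Lemma 6 to $W_\ell-W^*$ with the weight centred at $y$. Apply it also to $W^*$ with weights centred at the points of an $\ell$-net of $\Gamma$, and sum. We obtain
$$\|\nabla(W_\ell-W^*)\|_{\Omega_\ell\cap B_{2\ell}(y)}+\|\nabla W^*\|_{\Omega_\ell\setminus B_{N\ell/2}(y)}\le C\varepsilon^{1/2}\ell e^{-cN}.$$

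Let $H^N\subset H$ consist of the solenoidal fields in the closure of $C_c^\infty(\Omega\cap B_{N\ell}(y))^3|_{\Omega_\ell}$. Let $Y$ be the orthogonal projection of $W^*$ onto $H^N$. It is determined by $a(Y,\varphi)=\int F^*:\nabla\varphi$ for $\varphi\in H^N$, so it is $\mathcal F(B_{N\ell}(y))$-measurable.

Take a cutoff $\chi$ between $B_{2N\ell/3}(y)$ and $B_{3N\ell/4}(y)$. For large $C_1$, the field $W^*_\chi$ of (3.2) lies in $H^N$. Hence
$$\|\nabla(W^*-Y)\|\le\|\nabla(W^*-W^*_\chi)\|\le C\varepsilon^{1/2}\ell e^{-cN}.$$
Choose $C_1$ with $cC_1\ge\frac32$. Then $\varepsilon^{1/2}\ell e^{-cN}\le\varepsilon^2\ell^{-1/2}$. The lemma follows from these bounds, (5.4) and (3.1). ∎

Let $\|g\|\le1$. For $j\ge3$, divide $\Gamma\cap S_0$ into $4^j$ congruent dyadic rectangles $Q$ in the variables $(\theta,z)$. Each lies in a ball $B_{\ell_j}(y_Q)$ with $\ell_j=2^{2-j}$.

Let $\Lambda\ge2$ be a constant to be chosen, and define $J$ by $\Lambda\varepsilon\le\ell_J<2\Lambda\varepsilon$. For small $\varepsilon_0$ we have $J\ge3$. For $3\le j\le J$, put $N_j=C_1\log(\ell_j/\varepsilon)$, and let $Y_j$ equal on each $Q$ the field given by Lemma 10 for $(\ell_j,y_Q)$. On $\Gamma\cap S_0$,
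$$V=(V-Y_3)+\sum_{j=3}^{J-1}(Y_j-Y_{j+1})+Y_J.\tag{5.5}$$

Suppose that, for each $Q$ of generation $j$, a variable $X_Q$ is $\mathcal F(B_{CN_j\ell_j}(y_Q))$-measurable. Each of these balls lies within distance $K\varepsilon$ of at most $CN_j^2$ others. By (FRD), the variables split into at most $CN_j^2$ families, each consisting of mutually independent variables.

Independent centred variables satisfy $\|\sum X_i\|_{\psi_2}^2\le C\sum\|X_i\|_{\psi_2}^2$ [19, Proposition 2.6.1]. By Cauchy–Schwarz over the families,
$$\Big\|\sum_Q(X_Q-\mathbb EX_Q)\Big\|_{\psi_2}\le CN_j\Big(\sum_Q\|X_Q\|_{\psi_2}^2\Big)^{1/2}.\tag{5.6}$$

Integrate (5.5) against $g$ and subtract expectations.

- The first term involves $64$ rectangles. By Lemma 10, its $\psi_2$ norm is at most $CA\varepsilon^2(\varepsilon/\ell_3)^{1/2}$.
- For the middle terms, use (5.6) with $X_Q=\int_Qg\cdot(Y_j-Y_{j+1})$. Lemma 10 gives $\|X_Q\|_{\psi_2}\le CA\varepsilon^2(\varepsilon/\ell_j)^{1/2}\|g\|_Q$.
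- For the last term, use (5.6) with $X_Q=\int_Qg\cdot Y_J$. Lemma 10 and (4.3) give $\|X_Q\|_{\psi_2}\le C\varepsilon^2(\Lambda+A\Lambda^{-1/2})\|g\|_Q$.

Adding these bounds and taking the supremum over $g$, we find
$$A\le C\Lambda\log\Lambda+CA\sum_{j=3}^JN_j(\varepsilon/\ell_j)^{1/2}\le C\Lambda\log\Lambda+CA\Lambda^{-1/2}\log\Lambda ,$$
with $C$ independent of $\Lambda$. Choosing $\Lambda$ large gives $A\le C$. ∎

### 5.3. Proof under (SG) or (LSI)

As in [12], we estimate the sensitivity to local changes of the wall. Let $\|g\|\le1$, and put
$$Z=\varepsilon^{-2}\int_\Gamma g\cdot v,\qquad\beta=\sup_y\|g\|_{\Gamma\cap B_\varepsilon(y)}\le1 .$$
Extend $g$ constantly along radial rays, and set $F=-r^{-1}g\otimes e_r\,1_{\{1<r<1+\varepsilon\}}$. Then $\int_\Gamma g\cdot h=\int F:\nabla h$ for fields $h$ vanishing for $r\ge1+\varepsilon$.

Let $\varphi$ solve (P) with $R=0$ and this datum. It decays exponentially by Lemma 6. The energy estimate and Lemma 7 give
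$$\|F\|+\|\nabla\varphi\|\le C\varepsilon^{1/2},\qquad\|F\|_{B_{C\varepsilon}(y)}+\|\nabla\varphi\|_{B_{C\varepsilon}(y)}\le C\beta\varepsilon^{1/2}.\tag{5.7}$$

Let $\Omega^\sharp$ agree with $\Omega$ outside $B_{K\varepsilon}(y)$, and let $V^\sharp$ be its Stokes flow. Multiply $V^\sharp$ and $\varphi$ by a cutoff at scale $\varepsilon$ that equals $1$ near the closure of this ball. Correct the divergences by Lemma 5, in $\Omega$ and in $\Omega^\sharp$ respectively. We get fields $h^\sharp,h$ supported in $B_{C\varepsilon}(y)$ such that
$$V^\sharp-h^\sharp-V\in\mathcal V^0_{\rm ul},\qquad\varphi-h\in\mathcal V(\Omega^\sharp),$$
$$\|\nabla h^\sharp\|\le C\varepsilon^{3/2},\qquad\|\nabla h\|\le C\|\nabla\varphi\|_{B_{C\varepsilon}(y)}.$$
The bound on $h^\sharp$ uses (4.1).

Test the equations of $\varphi$, $V$ and $V^\sharp$ with $V^\sharp-h^\sharp-V$, $\varphi$ and $\varphi-h$ respectively. This gives
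$$\int_\Gamma g\cdot(V^\sharp-V)=\int(F-\nabla\varphi):\nabla h^\sharp+\int\nabla h:\nabla V^\sharp .$$
Thus $\operatorname{osc}_yZ\le C\varepsilon^{-1/2}(\|F\|_{B_{C\varepsilon}(y)}+\|\nabla\varphi\|_{B_{C\varepsilon}(y)})$. By (5.7), for every $\Omega$,
$$\varepsilon^{-2}\int_\Gamma(\operatorname{osc}_yZ)^2dy\le C,\qquad\operatorname{osc}_yZ\le C\beta .$$
With $m(\lambda)=\mathbb Ee^{\lambda Z}$, the mean value theorem now gives
$$\mathcal D(e^{\lambda Z/2})\le C\lambda^2e^{C\beta|\lambda|}m(\lambda).$$
We conclude by the arguments of Gromov–Milman and Herbst; see [16].

Under (SG), $m(\lambda)\le(1-C\lambda^2)^{-1}m(\lambda/2)^2$ for small $|\lambda|$. Iterating and using $\mathbb EZ=0$ gives $m(\pm c)\le C$. Hence $\|Z\|_{\psi_1}\le C$.

Under (LSI), $\frac{d}{d\lambda}(\lambda^{-1}\log m(\lambda))\le Ce^{C\beta\lambda}$ for $\lambda>0$. Hence
$$\log m(\lambda)\le C\lambda^2e^{C\beta\lambda}.\tag{5.8}$$
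Fix $\lambda>0$ and partition $\Gamma\cap S_0$ into rectangles $Q$ with sides comparable to $\varepsilon$. Write $g=g_1+g_2$, where $g_1$ is the restriction of $g$ to those $Q$ with $\|g\|_Q>1/\lambda$. By (4.3), the contribution of $g_1$ to $|Z|$ is at most $C\sum_Q\|g_1\|_Q\le C\lambda$. For $g_2$, (5.8) applies with $\beta\le C/\lambda$. So $m(\lambda)\le e^{C\lambda^2}$. The same holds for $-Z$, and hence $\|Z\|_{\psi_2}\le C$. ∎

## 6. Proof of Theorem 3

We may assume $\phi\ne0$. By Proposition 9, (5.2) and (5.3) hold with $A\le C$.

**The nonlinear remainder.** Write $u=RV+w$, and use (4.5) with $P=\bar V$. By (4.1) and (4.6), $\|\omega\mathcal N(w)\|\le C\varepsilon^{1/2}\|\omega\nabla w\|$. This term can be absorbed in Lemma 6, so
$$\|\omega\nabla w\|\le CR^2\|\omega(V\otimes V-\bar V\otimes\bar V)\|_\Omega .$$
By (4.2), the shell $\mathcal T$ contributes at most $C\varepsilon^{5/2}$ to the last norm. Where $\delta\ge\varepsilon$, (4.4) gives
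$$|V\otimes V-\bar V\otimes\bar V|\le C\delta|v| .$$
The factor $\delta$ cancels the singularity in (5.3). By Minkowski's inequality,
$$\big\|\,\|\omega\nabla w\|\,\big\|_{\psi_s}\le CR^2\varepsilon^2.\tag{6.1}$$

**Proof of (a).** Let $\bar p$ be the Navier–Stokes pressure of $R\bar V$. The difference $d=u-R\bar V=Rv+w$ solves
$$-\Delta d+u\cdot\nabla d+R\,d\cdot\nabla\bar V+\nabla(p-\bar p)=0,\qquad\operatorname{div}d=0\qquad\text{in }D.$$
Fix $x\in D$, and let $\delta=\delta(x)$ and $B=B_{\delta/2}(x)$. The rescaled steady flow $\delta u(x+\delta\,\cdot)$ has $H^1(B_{1/2})$ norm at most $C\delta^{1/2}\|\nabla u\|_{\rm ul}\le C$. By interior regularity, all its derivatives are deterministically bounded on $B_{1/3}$.

The rescaled linear system for $d$ thus has uniformly smooth coefficients, and interior estimates give
$$\delta^j|\nabla^jd(x)|+\delta^2|\nabla(p-\bar p)(x)|\le C_j\delta^{-3/2}\big(\|d\|_B+\delta\|\nabla d\|_B\big).$$
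By (5.3), the contribution of $Rv$ to the right side has $\psi_s$ norm at most $C_j|R|\varepsilon^2/\delta$. By Hölder's and Sobolev's inequalities, the contribution of $w$ is at most $C_j\delta^{-1/2}\|\omega\nabla w\|$, with the weight centred at the axial coordinate of $x$. This is controlled by (6.1).

Finally, by (5.1), replacing $R\bar V$ and $\nabla\bar p$ with $u^N$ and $\nabla p^N$ costs $O(|R|\varepsilon^2)$. This proves (a).

**Proof of (c).** Integrate the pressure estimate in (a) along the axis, where $\delta=1$.

**Proof of (b).** By stationarity, take $t=0$. Let $O=S_0\cap\{\delta>\varepsilon\}$. By Lemma 8, the map
$$T:\xi(v)\mapsto(v,\delta\nabla v)|_O$$
is well defined on the data of Stokes flows. Extend it by continuity, and by zero on the orthogonal complement, to a deterministic linear operator from $\mathbb H$ to $L^2(O)$. The integral and pointwise bounds of Lemma 8 give
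$$\|T\|_{\rm op}\le C,\qquad\|T\|_{\rm HS}^2\le C\int_O\delta^{-2}\le C/\varepsilon .$$
By (4.2) and (5.1),
$$\mathcal E_0\le C|\phi|\varepsilon^{3/2}+C\|\nabla w\|_{S_0}+C|\phi|\,\|T\xi(v)\| .\tag{6.2}$$
Minkowski's inequality and (5.3) bound the $\psi_s$ norm of $\|T\xi(v)\|$ by $C\varepsilon^{3/2}$. With (6.1), this gives the first assertion of (b).

Now let $s=2$. We use Gaussian linearization, as in [14]. Let $s_i$ be the singular values of $T$, let $h_i$ be the corresponding orthonormal vectors in $\mathbb H$, and let $G_i$ be standard Gaussians independent of each other and of $\Omega$.

Since $\xi=\xi(v)$ is centred, (5.2) gives $\mathbb Ee^{\langle h,\xi\rangle}\le e^{C\varepsilon^4\|h\|^2}$. Take $\mu=c\varepsilon^{-4}$ with $c$ small. For finite sums,
$$\begin{aligned}\mathbb E\exp\Big(\frac\mu2\sum s_i^2\langle h_i,\xi\rangle^2\Big)&=\mathbb E\exp\Big(\sqrt\mu\sum s_iG_i\langle h_i,\xi\rangle\Big)\\&\le\mathbb E\exp\Big(Cc\sum s_i^2G_i^2\Big)=\prod(1-2Ccs_i^2)^{-1/2}\le e^{C/\varepsilon}.\end{aligned}$$
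By monotone convergence, $\mathbb E\exp(\frac\mu2\|T\xi\|^2)\le e^{C/\varepsilon}$. Combining this with (6.1), (6.2) and Cauchy–Schwarz, and decreasing $c$, we obtain
$$\mathbb E\exp\Big(\frac{c\,\mathcal E_0^2}{\phi^2\varepsilon^4}\Big)\le e^{C/\varepsilon}.$$
Markov's inequality gives the tail bound in (b). ∎
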